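\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gam}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Hau}{\mathcal{H}_{d-1}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\EEu}{\mathcal{E}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short existence proof for the Wasserstein lift \\ of semilinear Neumann problems}
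\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kroshnin, Lavenant and Vorotnikov that the Wasserstein lift of a semilinear Neumann problem has a minimizer. The argument works with the scalar averages of a measure-valued map. The square root of a regularized moment is an $H^1$ function, so coercivity reduces to the Friedrichs inequality. By Rellich's theorem, a minimizing sequence has a subsequence converging almost everywhere, both in the domain and on its boundary, so the potential terms are handled by Fatou's lemma. No case distinction is needed, and it suffices that the potential be coercive on a set of positive volume or surface measure.
\end{abstract}

Keywords: optimal transport, Wasserstein lift, measure-valued maps, direct method

\textbf{MSC [2020]: 35J20, 35J61, 49J45, 49Q22}

\section{Introduction}

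The Dirichlet energy makes sense for maps into very general metric spaces \cite{KS93,Jost94}. When the target is the Wasserstein space of probability measures, it has a concrete description through a continuity equation. This description was proposed by Brenier \cite{B03} and developed by Lavenant \cite{HL19,HL23}, who also constructed boundary traces for measures on a compact set.

Recently, Kroshnin, Lavenant and Vorotnikov \cite{KLV} used this energy to lift the variational problem behind the system
\begin{equation*}
\begin{cases}
-\Delta u=-\nabla_yF(x,u) & \text{in }\Omega\subset\R^d,\\
\p u/\p n_\Omega=-\nabla_yF_b(x,u) & \text{on }\p\Omega,
\end{cases}
\end{equation*}
replacing $u(x)\in\R^n$ by a probability measure $\gam_x$ on $\R^n$. Their existence theorem \cite[Theorem 3.2]{KLV} provides a minimizer when one of the potentials $F,F_b$ is coercive, even if the other is unbounded from below. Our purpose is to give a simpler proof of this theorem under the same hypotheses.

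The proof in \cite{KLV}, the only one we know of, uses weak convergence of the measures $\dd\gam_x\,\dd x$ on $\Omega\times\R^n$ and has three main parts. Coercivity comes from two inequalities between interior and boundary $p$-moments, proved separately for $p\le1$ and $p>1$. Stability of the trace is obtained by extracting a limit of the matrix-valued fluxes and disintegrating it. Lower semicontinuity of the potential terms requires the Scorza-Dragoni and Dugundji theorems and a uniform integrability argument.

We replace these parts by two observations on the averages $\av{\gam}{\varphi}(x)=\int\varphi\,\dd\gam_x$. First, the weight $V(y)=(1+|y|^2)^{q/2}$, $0<q\le2$, satisfies $|\nabla V|^2\le4V$. As a result, the Dirichlet integral of $\av{\gam}{V}^{1/2}$ is at most the Dirichlet energy of $\gam$, and the scalar Friedrichs inequality gives the only moment estimate we need. Second, $H^1(\Omega)$ embeds compactly in $L^2(\sigma)$, where $\sigma$ is the sum of the volume and surface measures. Applied to countably many averages, this yields convergence of $\gam_x$ at $\sigma$-almost every \emph{point} of $\Ob$. The traces then converge automatically, and the dependence of the potentials on $x$ causes no difficulty. The two alternatives in the theorem become a single one.

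Several ingredients are not new. The study of metric-valued maps through scalar functions of their values goes back to Ambrosio \cite{A90} and Reshetnyak \cite{R97}. Rellich theorems and convergence of traces for such maps appear in \cite{KS93,DLS11}, and the metric Rellich theorem is used in \cite{HL19} for measures on a compact set. Our square root is modelled on this point of view: for $q=2$ it equals $(1+W_2^2(\gam_x,\delta_0))^{1/2}$, where $W_2$ is the Wasserstein distance. The differentiation of averages, and the use of truncated weights of the above type, are taken from \cite{KLV}. Our contribution is the shorter route to existence. We prove every statement on measure-valued maps that this route uses.

In Section~\ref{s:remin}, we list the textbook facts on which we rely. In Section~\ref{s:dir}, we define the Dirichlet energy, prove its lower semicontinuity and differentiate averages. Section~\ref{s:trace} contains the trace, the moment inequality and the compactness statement. The lifted problem is introduced in Section~\ref{s:problem} and solved in Section~\ref{s:exis}. Finally, Section~\ref{s:gap}, which is not needed for the proof, gives a polynomial version of the examples in \cite{KLV} whose minimizers are not deterministic. We do not revisit the optimality conditions or the other results of that paper.

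\section{Preliminaries}

\subsection{Reminders on measures and Sobolev functions}\label{s:remin}

We write $\av{\mu}{\varphi}=\int_{\R^n}\varphi\,\dd\mu$, and $C^1_b(\R^n)$ for the bounded $C^1$ functions with bounded gradient. Fix $\chi\in C^1_c(\R^n)$ with $0\le\chi\le1$ and $\chi(0)=1$, and put $\chi_m(y)=\chi(y/m)$. Fix also a countable set $\cD\subset C^1_c(\R^n)$ which is dense in $C_0(\R^n)$ and contains every $\chi_m$, $m\in\mathbb N$. The following is standard, cf.\ \cite[Section 5.1]{AGS}.

\begin{enumerate}[label=(M)]
\item Let $\mu_k\in\cP(\R^n)$ be such that $\av{\mu_k}{\varphi}$ converges for each $\varphi\in\cD$. Then $\mu_k$ converges against $C_0(\R^n)$ to a non-negative measure $\mu$ of mass at most $1$. The mass is $1$ if some subsequence is tight. Whenever the mass is $1$, the convergence is narrow (that is, against $C_b(\R^n)$), and $\av{\mu}{h}\le\liminf_k\av{\mu_k}{h}$ for all continuous $h\ge0$.
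\end{enumerate}
If the $\mu_k$ depend measurably on a parameter, so does $\mu$, because its integrals against $C_0(\R^n)$ do.

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain (open and connected), with outer normal $n_\Omega$ and surface measure $\Hau$. We equip $\Ob$ with the finite measure
\[
\sigma=\dd x|_{\Omega}+\Hau|_{\p\Omega}.
\]
A function $w\in H^1(\Omega)$ is extended to $\p\Omega$ by its trace, so that it is defined $\sigma$-a.e.\ on $\Ob$. We use three classical facts.

\begin{enumerate}[label=(S\arabic*)]
\item The embedding $H^1(\Omega)\to L^2(\sigma)$ is compact \cite[Chapter 2]{Necas}. Hence a bounded sequence in $H^1(\Omega)$ has a subsequence which converges weakly in $H^1(\Omega)$ and $\sigma$-a.e.\ to the same limit.
\item If $w\in H^1(\Omega)$, then $\fint_{B_r(x)\cap\Omega}|w(z)-w(x)|\,\dd z\to0$ as $r\to0$ for $\Hau$-a.e.\ $x\in\p\Omega$ \cite[Section 5.3]{EG}. In particular, traces commute with composition by Lipschitz functions.
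\item (Friedrichs inequality.) If $S\subset\Ob$ is a Borel set with $\sigma(S)>0$, there is $C_S>0$ such that
\[
\int_{\Ob}w^2\,\dd\sigma\le C_S\left(\int_\Omega|\nabla w|^2\,\dd x+\int_Sw^2\,\dd\sigma\right),\qquad w\in H^1(\Omega).
\]
\end{enumerate}
To recall why (S3) holds, let $\bar w$ be the mean of $w$ over $\Omega$. The Poincar\'e and trace inequalities give $\|w-\bar w\|_{L^2(\sigma)}\le C\|\nabla w\|_{L^2(\Omega)}$, while $\sigma(S)^{1/2}|\bar w|\le\|w\|_{L^2(S,\sigma)}+\|w-\bar w\|_{L^2(\sigma)}$.

\subsection{Measure-valued maps and their Dirichlet energy}\label{s:dir}

Let $L^0(\Omega,\cP(\R^n))$ be the set of measurable maps $x\mapsto\gam_x$, defined up to null sets. For such a map, $\pi_\gam$ is the measure $\dd\gam_x(y)\,\dd x$ on $\Omega\times\R^n$, and $\av{\gam}{\varphi}$ is the function $x\mapsto\av{\gam_x}{\varphi}$. If $h$ depends on $(x,y)$, then $\av{\gam}{h}$ means $x\mapsto\av{\gam_x}{h(x,\cdot)}$. Matrices carry the Frobenius product $A:B$ and norm $|A|$.

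\begin{defi}
A \emph{velocity} of $\gam$ is a field $v\in L^2(\pi_\gam;\R^{d\times n})$ such that
\begin{equation}\label{eq:CE}
\int\left(\Div_x\Phi+\nabla_y\Phi:v\right)\dd\pi_\gam=0\qquad\text{for all }\Phi\in C^1_c(\Omega\times\R^n)^d.
\end{equation}
The Dirichlet energy $\Dir(\gam)$ is the infimum of $\int|v|^2\,\dd\pi_\gam$ over all velocities, and is $+\infty$ if there is none.
\end{defi}

This is \cite[Definition 2.3]{KLV}, with the flux written as $Q_x=v(x,\cdot)\gam_x$. The next lemma is known \cite[Proposition 4.7]{HL23}. We prove it by the Hilbert space argument used for curves in \cite[Theorem 8.3.1]{AGS}.

\begin{lem}\label{l:lsc}
If $\gam^k_x\to\gam_x$ narrowly for a.e.\ $x\in\Omega$, then $\Dir(\gam)\le\liminf_k\Dir(\gam^k)$.
\end{lem}

\begin{proof}
We may assume that the right-hand side is a finite number $A^2$, $A\ge 0$, and is a limit. By \eqref{eq:CE} and the Cauchy--Schwarz inequality,
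\[
\left|\int\Div_x\Phi\,\dd\pi_{\gam^k}\right|\le\Dir(\gam^k)^{1/2}\,\|\nabla_y\Phi\|_{L^2(\pi_{\gam^k})}.
\]
Dominated convergence in $x$ gives $|\int\Div_x\Phi\,\dd\pi_\gam|\le A\|\nabla_y\Phi\|_{L^2(\pi_\gam)}$. Thus $\nabla_y\Phi\mapsto-\int\Div_x\Phi\,\dd\pi_\gam$ is a well-defined linear form of norm at most $A$ on a subspace of $L^2(\pi_\gam;\R^{d\times n})$. The Riesz theorem represents it by a field of norm at most $A$, which is a velocity of $\gam$.
\end{proof}

We now differentiate averages, as in \cite[Lemma 2.2]{KLV}.

\begin{lem}\label{l:av}
Let $v$ be a velocity of $\gam$ and let $\varphi\in C^1_b(\R^n)$. Then $\av{\gam}{\varphi}\in H^1(\Omega)$ and
\begin{equation}\label{eq:grad}
|\nabla\av{\gam}{\varphi}|^2\le\av{\gam}{|\nabla\varphi|^2}\,\av{\gam}{|v|^2}\qquad\text{a.e.\ in }\Omega.
\end{equation}
In particular, $\|\nabla\av{\gam}{\varphi}\|_{L^2(\Omega)}\le\|\nabla\varphi\|_\infty\Dir(\gam)^{1/2}$.
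\end{lem}

\begin{proof}
Take $\Phi(x,y)=\eta(x)\varphi(y)\chi_m(y)$ in \eqref{eq:CE}, with $\eta\in C^1_c(\Omega)^d$, and let $m\to\infty$. By dominated convergence, the bounded function $\av{\gam}{\varphi}$ has weak gradient $\av{\gam}{v\nabla\varphi}$. The Cauchy--Schwarz inequality gives \eqref{eq:grad}.
\end{proof}

\subsection{Traces, moments and compactness}\label{s:trace}

\begin{lem}\label{l:trace}
If $\Dir(\gam)<+\infty$, there is $\gam^b\in L^0(\p\Omega,\cP(\R^n))$ such that $\av{\gam^b}{\varphi}$ is the trace of $\av{\gam}{\varphi}$ for every $\varphi\in C^1_b(\R^n)$. This property for $\varphi\in\cD$ already determines $\gam^b$ almost everywhere.
\end{lem}

\begin{proof}
For $x\in\p\Omega$, consider the probability measures $\mu^k_x=\fint_{B_{1/k}(x)\cap\Omega}\gam_z\,\dd z$. By (S2), for each $\varphi\in C^1_b(\R^n)$ the functions $\av{\mu^k}{\varphi}$ converge a.e.\ to the trace of $\av{\gam}{\varphi}$. As $\cD$ is countable, (M) gives for a.e.\ $x$ a limit $\gam^b_x$ of mass at most $1$, which has the required property for $\varphi\in\cD$. By Lemma~\ref{l:av}, $\av{\gam}{\chi_m}\to1$ in $H^1(\Omega)$, so the traces $\av{\gam^b}{\chi_m}$ tend to $1$ in $L^2(\p\Omega)$. Hence $\gam^b_x$ has mass $1$ for a.e.\ $x$. The convergence $\mu^k_x\to\gam^b_x$ is therefore narrow, and the property holds for all $\varphi\in C^1_b(\R^n)$. Uniqueness follows because $\cD$ is countable and dense.
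\end{proof}

\begin{rmk}
This is the trace used in \cite[Theorem 2.8]{KLV}. There it is defined by asking that, for $\Phi\in C^1_b(\Ob\times\R^n)^d$, the integral in \eqref{eq:CE} be equal to $\int_{\p\Omega}\av{\gam^b}{\Phi}\cdot n_\Omega\,\dd\Hau$. For $\Phi=\eta(x)\varphi(y)$ with $\eta\in C^1(\Ob)^d$, the former integral is $\int_\Omega\Div(\av{\gam}{\varphi}\eta)\,\dd x$. By the Gauss--Green formula, their definition thus forces $\av{\gam^b}{\varphi}$ to be the trace of $\av{\gam}{\varphi}$.
\end{rmk}

From now on, a map with finite Dirichlet energy is extended to $\Ob$ by setting $\gam_x=\gam^b_x$ on $\p\Omega$. For $0<q\le2$ and a Borel set $S\subset\Ob$, we put
\[
V(y)=(1+|y|^2)^{q/2},\qquad M_S(\gam)=\int_S\av{\gam}{V}\,\dd\sigma\in[0,+\infty],\qquad M(\gam)=M_{\Ob}(\gam).
\]
Since $q-1\le q/2$, we have
\begin{equation}\label{eq:V}
|\nabla V|^2\le q^2(1+|y|^2)^{q-1}\le4V.
\end{equation}
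The following inequality is the key estimate.

\begin{prop}\label{p:moment}
If $\sigma(S)>0$ and $\Dir(\gam)<+\infty$, then, with the constant of \textup{(S3)},
\begin{equation}\label{eq:moment}
M(\gam)\le C_S\left(\Dir(\gam)+M_S(\gam)\right).
\end{equation}
\end{prop}

\begin{proof}
The functions $V_m=mV/(m+V)$, $m\ge1$, take values in $[\frac12,m]$, increase to $V$, and satisfy $|\nabla V_m|^2=(\frac{m}{m+V})^4|\nabla V|^2\le4V_m$. In particular $V_m\in C^1_b(\R^n)$. By Lemmas~\ref{l:av} and~\ref{l:trace}, $w=\av{\gam}{V_m}^{1/2}$ belongs to $H^1(\Omega)$, and its trace is given by the same formula. For any velocity $v$, \eqref{eq:grad} yields
\[
|\nabla w|^2=\frac{|\nabla\av{\gam}{V_m}|^2}{4\av{\gam}{V_m}}\le\av{\gam}{|v|^2}.
\]
Hence $\int_\Omega|\nabla w|^2\,\dd x\le\Dir(\gam)$. Apply (S3) to $w$ and let $m\to\infty$ by monotone convergence.
\end{proof}

\begin{prop}\label{p:compact}
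Assume $\Dir(\gam^k)+M(\gam^k)\le K<+\infty$ for all $k$. Then there is $\gam\in L^0(\Omega,\cP(\R^n))$ such that, along a subsequence, $\Dir(\gam)\le\liminf_k\Dir(\gam^k)$ and $\gam^k_x\to\gam_x$ narrowly for $\sigma$-a.e.\ $x\in\Ob$.
\end{prop}

\begin{proof}
For each $\varphi\in\cD$, the sequence $\av{\gam^k}{\varphi}$ is bounded in $H^1(\Omega)$ by Lemma~\ref{l:av}. By (S1), Lemma~\ref{l:trace} and a diagonal extraction, we may assume that each of these sequences converges $\sigma$-a.e.\ on $\Ob$ to some $g_\varphi\in H^1(\Omega)$. By (M), for $\sigma$-a.e.\ $x$ the measures $\gam^k_x$ have a limit $\gam_x$, with $\av{\gam_x}{\varphi}=g_\varphi(x)$ for all $\varphi\in\cD$.

Fatou's lemma gives $\liminf_k\av{\gam^k_x}{V}<+\infty$ for $\sigma$-a.e.\ $x$. At such a point a subsequence is tight, so $\gam_x$ has mass $1$ and $\gam^k_x\to\gam_x$ narrowly. The bound on $\Dir(\gam)$ is Lemma~\ref{l:lsc}. Finally, the limit obtained on $\p\Omega$ is indeed the trace of the limit obtained in $\Omega$, because $\av{\gam}{\varphi}=g_\varphi$ holds $\sigma$-a.e.\ for all $\varphi\in\cD$.
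\end{proof}

\section{The measure-valued Neumann problem}

\subsection{The classical energy and its lift}\label{s:problem}

Let $F:\Omega\times\R^n\to\R$ and $F_b:\p\Omega\times\R^n\to\R$ be Carath\'eodory functions, that is, measurable in $x$ for every $y$ and continuous in $y$ for a.e.\ $x$. We merge them into one function $G$ on $\Ob\times\R^n$, equal to $F$ for $x\in\Omega$ and to $F_b$ for $x\in\p\Omega$. The classical and the lifted energies of \cite{KLV} then read
\begin{align*}
\EEu(u)&=\frac12\int_\Omega|\nabla u|^2\,\dd x+\int_{\Ob}G(x,u(x))\,\dd\sigma, && u\in H^1(\Omega,\R^n),\\
\EE(\gam)&=\frac12\Dir(\gam)+\int_{\Ob}\av{\gam}{G}\,\dd\sigma, && \gam\in L^0(\Omega,\cP(\R^n)).
\end{align*}
As in that paper, $\EE(\gam)=+\infty$ if $\Dir(\gam)=+\infty$ or if the negative part of $G$ is not integrable for $\dd\gam_x\,\dd\sigma(x)$. The analogous convention applies to $\EEu$.

For $u\in H^1(\Omega,\R^n)$, let $\delta_u$ be the map $x\mapsto\delta_{u(x)}$. The divergence of the compactly supported field $x\mapsto\Phi(x,u(x))$ has zero integral, so by the chain rule $v(x,y)=\nabla u(x)$ is a velocity of $\delta_u$. By (S2), the trace of $\delta_u$ is the Dirac mass at the trace of $u$. Therefore
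\begin{equation}\label{eq:lift}
\EE(\delta_u)\le\EEu(u).
\end{equation}

\begin{defi}
Let $\Theta$ be $\Omega$ or $\p\Omega$. A function $h$ on $\Theta\times\R^n$ is \emph{$p$-bounded from below} if $h(x,y)\ge a(x)-C|y|^p$ for some $a\in L^1(\Theta,\sigma)$ and $C<+\infty$. It is \emph{$q$-coercive} if $h(x,y)\ge a(x)+c|y|^q$ for some $a\in L^1(\Theta,\sigma)$ and $c>0$.
\end{defi}

\subsection{Existence}\label{s:exis}

\begin{theo}[{\cite[Theorem 3.2]{KLV}}]\label{t:main}
Let $0\le p<q\le2$. Suppose that one of the Carath\'eodory functions $F$, $F_b$ is $q$-coercive and that the other is $p$-bounded from below. Suppose also that $\EEu(u)<+\infty$ for some $u\in H^1(\Omega,\R^n)$. Then $\EE$ attains a finite minimum on $L^0(\Omega,\cP(\R^n))$.
\end{theo}

\begin{proof}
Let $S$ be the set, $\Omega$ or $\p\Omega$, on which the potential is coercive, and let $c>0$ be the coercivity constant. We have $|y|^q\ge V-1$, and $|y|^p/V\to0$ at infinity. Hence for every $\varepsilon>0$ there is $a_\varepsilon\in L^1(\sigma)$ such that
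\begin{equation}\label{eq:hyp}
G(x,y)\ge a_\varepsilon(x)+\left(c\,\mathbf 1_S(x)-\varepsilon\right)V(y)\qquad\text{on }\Ob\times\R^n.
\end{equation}

\emph{1st step: coercivity.} Let $\EE(\gam)<+\infty$, so that $G$ is integrable for $\dd\gam_x\,\dd\sigma(x)$. Integrating \eqref{eq:hyp} over $S\times\R^n$ with $\varepsilon=c/2$ shows that $M_S(\gam)<+\infty$. By \eqref{eq:moment}, $M(\gam)<+\infty$ as well. Choose $\varepsilon=\min(\frac14,c)/(2C_S)$, so that \eqref{eq:moment} gives $\frac14\Dir(\gam)+cM_S(\gam)\ge2\varepsilon M(\gam)$. Integrating \eqref{eq:hyp} over $\Ob\times\R^n$, we obtain
\begin{align*}
\EE(\gam)&\ge\frac12\Dir(\gam)+cM_S(\gam)-\varepsilon M(\gam)+\int a_\varepsilon\,\dd\sigma\\
&\ge\frac14\Dir(\gam)+\varepsilon M(\gam)+\int a_\varepsilon\,\dd\sigma.
\end{align*}
Together with \eqref{eq:lift}, this shows that $\inf\EE$ is finite, and that a minimizing sequence of finite energy satisfies $\Dir(\gam^k)+M(\gam^k)\le K$ for some $K$. We pass to the subsequence and the limit $\gam$ given by Proposition~\ref{p:compact}.

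\emph{2nd step: passage to the limit.} If $h\ge0$ is a Carath\'eodory function on $\Ob\times\R^n$, then (M) at $\sigma$-a.e.\ point, followed by Fatou's lemma, gives
\[
\int\av{\gam}{h}\,\dd\sigma\le\liminf_k\int\av{\gam^k}{h}\,\dd\sigma.
\]
With $h=V$ we get $M(\gam)\le K$, so by \eqref{eq:hyp} the negative part of $G$ is integrable for $\dd\gam_x\,\dd\sigma(x)$. With $h=G-a_\varepsilon+\varepsilon V\ge0$, where $\varepsilon>0$ is now arbitrary, the integral of $a_\varepsilon$ cancels and we get
\[
\int\av{\gam}{G}\,\dd\sigma\le\liminf_k\int\av{\gam^k}{G}\,\dd\sigma+\varepsilon K.
\]
Let $\varepsilon\to0$ and add $\frac12\Dir(\gam)\le\frac12\liminf_k\Dir(\gam^k)$. This gives $\EE(\gam)\le\inf\EE$.
\end{proof}

\begin{rmk}
The growth assumptions entered only through \eqref{eq:hyp}. The same proof therefore works for any Borel set $S\subset\Ob$ with $\sigma(S)>0$, and for any $C^1$ weight $V\ge1$ which tends to $+\infty$ at infinity and satisfies $|\nabla V|^2\le4V$, such as $\log(e+|y|^2)$. Connectedness of $\Omega$ entered only through (S3). For $S=\Omega$ or $S=\p\Omega$ it can be dropped, by applying (S3) to each of the finitely many components.
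\end{rmk}

\begin{rmk}
The homogeneous moment estimates of \cite[Proposition 2.10]{KLV} were not needed, but they follow from \eqref{eq:moment} by scaling. Apply it to the image of $\gam$ under $y\mapsto y/t$, whose Dirichlet energy is $t^{-2}\Dir(\gam)$. As $|y|^q\le V\le1+|y|^q$, we find
\[
\int_{\Ob}\av{\gam}{|y|^q}\,\dd\sigma\le C_S\left(t^{q-2}\Dir(\gam)+t^q\sigma(S)+\int_S\av{\gam}{|y|^q}\,\dd\sigma\right).
\]
It remains to take $t=\Dir(\gam)^{1/2}$, or to let $t\to0$ if $\Dir(\gam)=0$.
\end{rmk}

\subsection{A genuinely measure-valued example}\label{s:gap}

The minimum in Theorem~\ref{t:main} can be smaller than the classical one, as shown in \cite[Examples 3.13 and 3.14]{KLV}. Those examples use the two-valued square root, following \cite{HL19}. The same mechanism works with a polynomial potential, placed either in the domain or on the boundary.

\begin{example}
Identify $\R^2$ with $\mathbb C$. Let $\Omega$ be the unit disc, let $S$ be $\Omega$ or $\p\Omega$, and put
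\[
G(x,y)=\lambda\mathbf 1_S(x)\,|y^2-x|^2,\qquad\lambda>0.
\]
Since $|y^2-x|^2\ge2|y|^2-3$, Theorem~\ref{t:main} applies with $p=0$ and $q=2$. We claim that $\min\EE\le\pi/2<\inf\EEu$ for large $\lambda$.

Take $\gam_x=\frac12(\delta_{\sqrt x}+\delta_{-\sqrt x})$, and let $v(x,\pm\sqrt x)$ be the gradient of the corresponding local branch, so that $|v|^2=1/(2|x|)$. For a test field $\Phi$, the field $\av{\gam}{\Phi}$ is bounded, compactly supported, and $C^1$ off the origin with integrable gradient. Its divergence thus has zero integral, which is \eqref{eq:CE}. As $\gam$ is narrowly continuous on $\Ob$, its trace is given by the same formula. The potential term vanishes, and $\EE(\gam)\le\frac12\int_\Omega(2|x|)^{-1}\dd x=\pi/2$.

Suppose that $\inf\EEu\le\pi/2$ along a sequence $\lambda_k\to\infty$, and choose $u_k$ of energy at most $2$. By (S3) and (S1), a subsequence converges $\sigma$-a.e.\ to some $u\in H^1(\Omega,\mathbb C)$ with $u^2=x$ on $S$. In both cases the trace $f(\theta)=u(e^{i\theta})$ satisfies $f^2=e^{i\theta}$. Put $h=2\pi/N$ with $N\ge2$. Each ratio $f(\theta+h)/f(\theta)$ equals $\pm e^{ih/2}$, and the product of $N$ consecutive ratios is $1$, whereas $(e^{ih/2})^N=-1$. So at least one of the $N$ signs is negative, and the corresponding increment has modulus $|1+e^{ih/2}|\ge1$. By Parseval's identity,
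\[
1\le\frac1h\int_0^{2\pi}|f(\theta+h)-f(\theta)|^2\,\dd\theta=2\pi\sum_{j\in\mathbb Z}\frac{|e^{ijh}-1|^2}{h}\,|\hat f(j)|^2.
\]
Traces of $H^1$ functions on the disc satisfy $\sum_j|j|\,|\hat f(j)|^2<+\infty$, and $|e^{ijh}-1|^2\le2|j|h$. By dominated convergence the right-hand side tends to $0$ as $N\to\infty$, a contradiction.

The claim follows. Since \eqref{eq:lift} is in fact an equality \cite[Corollary 4.9]{HL23}, no map $\delta_u$ with $u\in H^1(\Omega,\R^2)$ minimizes $\EE$ when $\lambda$ is large.
\end{example}

\end{document}
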